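\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\der}{{\rm d}}

\begin{document}
\title{Isolated orthogonal complex structures in six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, raised by Abbena, Garbiero and Salamon, of how many
isolated orthogonal complex structures a Riemannian 6-manifold can carry.
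We prove that at most eighteen of them can induce the same orientation, and
we exhibit a real analytic metric on the 6-torus which has exactly sixteen
for each orientation. The upper bound is local and needs no curvature
assumption. The example is modelled on the ellipsoid, which turns out to be
hermitian near its generic point in thirty-two ways.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C55, 53C28, 53B20}
\vskip5pt\centerline{\small\textbf{Key words}: hermitian structures, totally
null planes, Weyl tensor, Kummer configuration}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An \emph{orthogonal complex structure} on a Riemannian manifold $(\M,g)$ is
an integrable almost complex structure which preserves $g$. A generic metric
in dimension greater than two has none, while a conformally flat metric in
such an even dimension has infinitely many near each point. In dimension four
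the intermediate cases are described by a theorem of Salamon \cite{sal}:

\begin{theorem}\label{four}
Suppose that a connected oriented Riemannian 4-manifold has more than two
pairs $\pm J$ of orthogonal complex structures which agree with the
orientation. Then it is antiselfdual, and it has infinitely many such
structures near each point.
\end{theorem}

Metrics with exactly two pairs do exist \cite{kob}. To pose the same question
in other dimensions we use the following terminology.

\begin{definition}\label{iso}
An orthogonal complex structure is \emph{isolated} if its restriction to a
nonempty open set is never a member of a nonconstant smooth one-parameter
family of orthogonal complex structures. We denote by $k(2n)$ the largest
number of isolated structures which can coexist, with the same orientation,
on a connected Riemannian $2n$-manifold.
\end{definition}

Thus $k(4)=4$. The problem of the largest number of isolated structures on a
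6-manifold is raised in \cite[Section 5]{ags}. In this dimension $J$ and $-J$
induce opposite orientations, so $k(6)$ is also the largest number of pairs
$\pm J$. Our first result is the following upper bound.

\begin{theorem}\label{upper}
A connected oriented Riemannian 6-manifold has at most eighteen isolated
orthogonal complex structures which agree with the orientation.
\end{theorem}

In particular, nineteen structures force a continuum of them on some open
set. Our second result shows that this bound is nearly attained.

\begin{theorem}\label{lower}
There is a real analytic Riemannian metric on the 6-torus with exactly
thirty-two orthogonal complex structures, sixteen for each orientation. All
of them are isolated.
\end{theorem}

The two theorems give
$$16\leq k(6)\leq 18.$$
This falls short of the exact value. We expect that $k(6)=16$, but we have
not excluded the values $17$ and $18$.

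\section{Earlier work and more precise versions}

The reason behind Theorem \ref{four} is algebraic. An orthogonal complex
structure is an integrable field of maximal totally null planes, and the
curvature vanishes on every such field \cite{gray}. In dimension four this
is one quartic equation on $\bbC\bbP^1$, so there are at most four solutions
unless the equation is trivial.

In dimension six the same condition is a system of \emph{six} equations on
$\bbC\bbP^3$. Its solution set may contain curves and surfaces, and an
isolated structure may lie on one of them. So a count of the isolated
solutions of the algebraic equations would not answer the question.

The six-dimensional literature that we know of is concerned with particular
metrics. The nilmanifold in \cite[Section 5]{ags} has four invariant
hermitian structures of one orientation, and further nilpotent examples are
studied in \cite{rv}. For flat tori, where the structures come in families,
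see \cite{bsv,kyz,wyz}, and for a survey see \cite{khan}. We have not found
an earlier explicit upper bound for $k(6)$, or an example with as many as
sixteen isolated structures of one orientation.

We regard the structures as points of $\bbC\bbP^3$, and the curvature as a
\emph{hermitian} operator on $S^2\bbC^4$. The hermitian property gives a
pairing of rank at most eight between the structures, which vanishes unless
the two structures commute (Proposition \ref{pair}). Integrability then
limits the number of points on lines, conics and quadrics (Section
\ref{sub}). For quadrics we deduce integrability from algebraic speciality by
means of the Bianchi identity. This is the mechanism of the Goldberg--Sachs
theorem \cite{gs}; see \cite{ghn} for its form in terms of totally null
planes in any signature, and \cite{tc} for higher dimensions. One consequence,
contained in Proposition \ref{twelve}, is a better bound in the transversal
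case:

\begin{theorem}\label{noncomm}
Suppose that some isolated orthogonal complex structures of one orientation
on a Riemannian 6-manifold are pairwise noncommuting at a point. Then there
are at most twelve of them.
\end{theorem}

Theorem \ref{upper} is proved in Section \ref{bound}. Theorem \ref{lower} is
proved in Section \ref{ex}, which is independent of Sections \ref{sub} and
\ref{bound}.

\section{Totally null 3-planes in six dimensions}\label{null}

We recall the spinor description of almost hermitian structures, see e.g.
\cite[Section 1]{ags}. Locally an oriented Riemannian 6-manifold has a
half-spin bundle $V$. This is a rank four complex bundle with an
$\mathbf{SU}(4)$ connection $\nabla$ and a parallel isomorphism
${\rm T}^\bbC\M=\Lambda^2V$. Its hermitian product $\ip{\ }{\ }$ is taken to
be linear in the first argument. If $L\subset V$ has dimension two, then
complex conjugation takes $\Lambda^2L$ to $\Lambda^2L^\perp$.

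The orthogonal almost complex structures of one orientation correspond to
the sections of $\bbP(V)$. The structure $J_z$ has as its $(0,1)$ space the
totally null 3-plane
$$\N_z=z\wedge V,\qquad\text{with}\qquad\bar\N_z=\Lambda^2(z^\perp).$$
If $z\perp y$, then $J_z$ and $J_y$ commute. We use the same letter for a
point of $\bbP(V)$ and a vector representing it, and similarly for lines and
planes. A section $x$ is integrable if and only if $\N_x$ is parallel along
itself, that is,
\begin{equation}\label{int}
\nabla_{x\wedge a}x\in\bbC x\qquad\text{for all }a\in V.
\end{equation}

\begin{remark}\label{uc}
Let two solutions of (\ref{int}) be written in one affine chart of
$\bbP(V)$. Their difference $\delta$ locally satisfies
$|\bar\partial\delta|\leq C|\delta|$, with $\bar\partial$ taken for one of
the two complex structures. Carleman's unique continuation theorem applies on
holomorphic discs. So two orthogonal complex structures on a connected
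manifold either coincide or differ on a dense open set.
\end{remark}

Let $P$ be a smooth field of homogeneous polynomials of degree $d$ on $V$.
For $a\in V$ we define a polynomial of degree $d+1$ by
$$(D_aP)(z)=(\nabla_{z\wedge a}P)(z).$$
This is the derivative of $P$, as a function on the total space of $V$, along
the horizontal lift of $z\wedge a$. Differentiating the equation $P(x)=0$ and
using (\ref{int}) we get the following

\begin{proposition}\label{prol}
If $x$ is integrable and $P(x)\equiv0$, then $(D_aP)(x)\equiv0$ for all $a$.
\end{proposition}

\section{The curvature as a hermitian operator}\label{curv}

The Riemann tensor is a symmetric element
$\sum r_{\alpha\beta}E_\alpha\otimes E_\beta$ of
$\mathfrak{su}(V)\otimes\mathfrak{su}(V)$. It therefore defines a hermitian
operator $W$ on $S^2V$ by
$$Wz^2=\sum r_{\alpha\beta}\,E_\alpha z\cdot E_\beta z .$$
Let $a_1,a_2,a_3$ be a basis of $V/z$, and let $y_1,y_2,y_3$ be the dual basis
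of $z^\perp$. The bivector $(z\wedge a_2)\wedge(z\wedge a_3)$ acts on $V$ as a
nonzero multiple of $\ip{\,\cdot\,}{y_1}z$. Hence
\begin{equation}\label{rw}
\ip{R(z\wedge a_2,z\wedge a_3)z}{y}=c\,\ip{Wz^2}{y_1\cdot y},
\qquad y\in z^\perp,
\end{equation}
and cyclically, with one constant $c\neq0$. The second Bianchi identity,
evaluated on $\N_z$, reads
\begin{equation}\label{bianchi}
\sum_{i=1}^3\ip{(\nabla_{z\wedge a_i}W)z^2}{y_i\cdot y}=0,\qquad y\in z^\perp .
\end{equation}

Let $w(z)$ be the class of $Wz^2$ in $S^2(V/z)$. It represents the restriction
of the Riemann tensor, or equivalently of the Weyl tensor, to $\N_z$. On each
fibre of $\bbP(V)$ it is a holomorphic section of the symmetric square of the
tangent bundle. We call $z$ \emph{principal} if $w(z)=0$, and we write $Z$ for
the set of principal points. By (\ref{int}) and (\ref{rw}), integrable
sections are principal.

For a principal $z$ there is a unique vector $u(z)\in V$ such that
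$$Wz^2=z\cdot u(z).$$
We put $\hat z=(z,u(z))\in V\oplus V$ and
$$B(z,y)=\ip{u(z)}{y}-\ip{z}{u(y)}.$$
Thus $B(z,y)$ is the value at $(\hat z,\hat y)$ of a nondegenerate
skew-hermitian form on the 8-dimensional space $V\oplus V$. The equality
$\ip{Wz^2}{y^2}=\ip{z^2}{Wy^2}$ now proves the following

\begin{proposition}\label{pair}
Any two principal points satisfy $\ip{z}{y}\,B(z,y)=0$.
\end{proposition}

\begin{definition}
Two principal points $z,y$ are \emph{neighbours} if $B(z,y)\neq0$.
\end{definition}

So neighbours are orthogonal, and no point is its own neighbour.

\begin{remark}\label{gauge}
We may add to $W$ an operator $z^2\mapsto z\cdot Az$, where $A$ is a smooth
field of hermitian endomorphisms of $V$. This replaces $u(z)$ by $u(z)+Az$.
It changes neither $w$ nor $B$, and it preserves (\ref{rw}) and
(\ref{bianchi}). We call this \emph{renormalizing} $W$. Two hermitian
operators with the same $w$ differ by a renormalization, so the relation of
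being neighbours is conformally invariant.
\end{remark}

\section{Isolated structures on subvarieties}\label{sub}

In this section and the next, $S$ is a finite set of isolated structures of
one orientation. By Remark \ref{uc} we may pass to an open set on which they
are pointwise distinct, and regard $S$ as a subset of each fibre of $\bbP(V)$.

The subvarieties, polynomials and renormalizations used below can be chosen
semialgebraically in terms of finite jets of $g$ and of the members of $S$.
Each of them is therefore smooth, and of constant type, on some nonempty open
set. Isolated structures remain isolated on open subsets, so we shrink $\M$
whenever necessary, without further comment. In particular, each algebraic
condition that we consider holds everywhere or nowhere on $\M$.

\subsection{Lines, conics and planes}

Let $Y\subset\bbP(V)$ be a smooth family of irreducible subvarieties of the
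fibres, of positive dimension. We call $Y$ \emph{invariant} if $D_aP$ vanishes
on $Y$ whenever $P$ does. At a smooth point $z$ of $Y$, the value $(D_aP)(z)$
depends only on the fibre differential of $P$ at $z$. So it suffices to test
invariance on polynomials whose differentials span the conormal space at a
generic point.

\begin{lemma}\label{inv}
Let $Y$ be invariant, and let $z$ be a smooth point of a fibre $Y_p$.
\begin{itemize}
\item[(i)] We have $w(z)\in S^2{\rm T}_zY_p$.
\item[(ii)] If $Y\subset Z$, then $z\notin S$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the twistor almost complex structure on $\bbP(V)$ \cite{obr}. Its
$(0,1)$ space at $z$ is spanned by the horizontal lift of $\N_z$ and the
$(0,1)$ vectors of the fibre. The only component of its Nijenhuis tensor is
$R(v,v')z$ modulo $z$, for $v,v'\in\N_z$. A section is integrable if and only
if its image is an almost complex submanifold.

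Invariance says that the smooth locus of $Y$ is an almost complex
submanifold. So the values of the Nijenhuis tensor are tangent to $Y$, and by
(\ref{rw}) this is (i).

If $Y\subset Z$, the smooth locus is a complex manifold of dimension at least
four. An integrable section lying in it is a 3-dimensional complex
submanifold. Translating this submanifold in local holomorphic coordinates we
obtain a nonconstant family of integrable sections. This proves (ii).
\end{proof}

We call a line \emph{rich} if it contains at least three points of $S$.

\begin{proposition}\label{lcp}~
\begin{itemize}
\item[(a)] A rich line is invariant and has at most four principal points.
\item[(b)] A smooth conic contains at most six points of $S$, and at most four
if it is invariant.
\item[(c)] The points of $S$ in a plane which is not invariant lie on a conic.
A plane contained in $Z$ has at most six points of $S$.
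\end{itemize}
\end{proposition}

\begin{proof}
On an invariant line or smooth conic, Lemma \ref{inv}(i) makes $w$ a section
of a line bundle of degree four. If the curve meets $S$, this section is
nonzero by Lemma \ref{inv}(ii), so it has at most four zeros.

If $P$ is a linear equation of a rich line, then $D_aP$ is a quadric with
three zeros on it, by Proposition \ref{prol}. So the line is invariant. If $P$
is a linear or quadratic equation of a smooth conic, then $D_aP$ either
vanishes on the conic or has at most six zeros on it. This gives (a) and (b).

If $P$ is the equation of a plane which is not invariant, then some $D_aP$
cuts out a conic in it. This gives the first part of (c). The second part
follows from Lemma \ref{inv}(ii) and from (b), since by (a) a line contained
in $Z$ is not rich.
\end{proof}

Now let $\nu$ be an integrable unit section, not necessarily isolated. We put
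$\nu^*=\ip{\,\cdot\,}{\nu}$ and
$$t_\nu=D_\nu\nu^* .$$
For $z,a\in\nu^\perp$ we have $z\wedge a\in\bar\N_\nu$. So the conjugate of
(\ref{int}) gives
\begin{equation}\label{dnu}
D_a\nu^*=\ip{a}{\nu}\,t_\nu\qquad\text{on the plane }\nu^\perp .
\end{equation}
By Proposition \ref{prol}, $t_\nu$ vanishes on $S\cap\nu^\perp$.

\begin{lemma}\label{conic}
If $\nu$ has a neighbour, then $t_\nu$ does not vanish identically on
$\nu^\perp$. Hence $S\cap\nu^\perp$ lies on a conic.
\end{lemma}

\begin{proof}
The bilinear form $(z,z')\mapsto(\nabla_{z\wedge\nu}\nu^*)(z')$ on $\nu^\perp$
is the intrinsic torsion of the hermitian structure $J_\nu$. Its symmetric and
skew parts, of complex dimensions six and three, are the Gray--Hervella
components $\mathcal W_3$ and $\mathcal W_4$. If $t_\nu$ vanishes on
$\nu^\perp$, then $J_\nu$ is of class $\mathcal W_4$, which in dimension six
means that it is locally conformally K\"ahler \cite{gh}.

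By Remark \ref{gauge} we may then assume that it is K\"ahler. In this case
the $E_\alpha$ can be taken to preserve $\bbC\nu$ and $\nu^\perp$. So
$u(\nu)\in\bbC\nu$, and $u(z)\in\nu^\perp$ for every principal
$z\in\nu^\perp$. Thus $B(z,\nu)=0$, and $\nu$ has no neighbours.
\end{proof}

\subsection{Quadrics and the Bianchi identity}

\begin{lemma}\label{gsl}
Suppose that, after a renormalization, $W=\pm\ip{\,\cdot\,}{q}q$, and that the
quadric $Q(z)=\ip{z^2}{q}$ is irreducible. Then the points of $S$ on $Q=0$ lie
on a second, independent quadric.
\end{lemma}

\begin{proof}
If the surface $Q=0$ is invariant then, being contained in $Z$, it has no
point of $S$ other than a possible vertex. So assume that it is not invariant.

At a point of $Q=0$ the identity (\ref{bianchi}) becomes
\begin{equation}\label{bq}
\sum_i(D_{a_i}Q)(z)\,\overline{Q(y_i,y)}=0,\qquad y\in z^\perp,
\end{equation}
where $Q(\ ,\ )$ is the polarization of $Q$. Hence $(D_aQ)(z)=0$ for all $a$
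whenever $Q$ is nondegenerate on $z^\perp$.

Choose a unitary basis in which $Q=\sum\lambda_iz_i^2$ with $\lambda_i\geq0$.
If $Q$ has rank three, with $\lambda_4=0$, then it is degenerate on $z^\perp$
only when $z_4=0$. If it has rank four, then it is degenerate on $z^\perp$
only when $\sum z_i^2/\lambda_i=0$. Since the surface is not invariant, all
four $\lambda_i$ must be equal.

In that case the kernel of $Q$ on $z^\perp$ is spanned by $\bar z$, and
(\ref{bq}) gives
$$(D_aQ)(z)=Q'(z)\,Q(z,a)\qquad\text{on }Q=0.$$
Here $Q'$ is a nonzero holomorphic section of $\mathcal O(2)$ on a smooth
quadric surface, so it is the restriction of a quadratic form. By Proposition
\ref{prol} it vanishes at the points of $S$ on the surface.
\end{proof}

\begin{proposition}\label{twelve}
If no two points of $S'\subset S$ are neighbours, then $|S'|\leq12$.
\end{proposition}

\begin{proof}
Suppose first that $S'$ spans $V$. Since $B=0$ on $S'$, there is a hermitian
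$A$ with $u(z)=Az$ on $S'$. After a renormalization, $Wz^2=0$ on $S'$. We have
$W\neq0$, by Lemma \ref{inv}(ii) applied to $Y=\bbP(V)$. So the quadrics
$z\mapsto\ip{Wz^2}{\xi}$, $\xi\in S^2V$, form a nonzero linear system. Its
base locus $Z_0$ satisfies $S'\subset Z_0\subset Z$.

If the system has a common linear factor, then $Z_0$ is the union of at most
two proper linear subspaces. Proposition \ref{lcp} gives $|S'|\leq 6+6$.

Otherwise $S'$ lies on two quadrics with no common component. This is clear
if $W$ has rank at least two, and it is Lemma \ref{gsl} if $W$ has rank one.
Let $Y$ be an irreducible component of their intersection, of degree $d$. It
is a line, a conic, a twisted cubic, or the whole intersection. Hence it is
cut out by quadrics and has at most one singular point. There are three
possibilities:
\begin{itemize}
\item $Y\not\subset Z_0$. Then a quadric of the system shows that
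$|S'\cap Y|\leq2d$.
\item $Y\subset Z_0$ is invariant. Then $|S'\cap Y|\leq1$ by Lemma \ref{inv}.
\item $Y$ is not invariant. Then a cubic $D_aP$ shows that $|S'\cap Y|\leq3d$.
\end{itemize}
The degrees add up to at most four, so $|S'|\leq12$.

If $S'$ is collinear we use Proposition \ref{lcp}(a). Finally suppose that
$S'$ spans a plane $\Pi$. Arguing as above with the components of the $u(z)$
in $\Pi$, we renormalize so that $Wz^2\perp S^2\Pi$ for $z\in S'$. If $S'$ lay
on no conic, this would hold for all $z\in\Pi$, and $\Pi$ would be invariant by
Proposition \ref{lcp}(c). Lemma \ref{inv}(i) would then give $\Pi\subset Z$,
contrary to Lemma \ref{inv}(ii). So $S'$ lies on a conic and $|S'|\leq8$.
\end{proof}

Together with Proposition \ref{pair}, this proves Theorem \ref{noncomm}.

\section{The upper bound}\label{bound}

Theorem \ref{upper} is the union of Propositions \ref{rich} and \ref{poor}
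below.

\subsection{Three structures on a line}

Let $L$ be a rich line. By Proposition \ref{lcp}(a) and Lemma \ref{inv}(i),
for $l\in L$ we have $Wl^2\in l\cdot\alpha(l)+S^2L$, with a linear map
$\alpha:L\to L^\perp$. Renormalizing by $-(\alpha+\alpha^*)$ we may assume that
$W$ preserves $S^2L$, and therefore also its orthogonal complement.

We call the principal points of $L$ its \emph{roots}, and represent them by
unit vectors. For $l\in L$ let $l'\in L$ be the point orthogonal to $l$. The
point $l$ is a root if and only if $\ip{Wl^2}{l'^2}=0$, and this condition is
symmetric in $l$ and $l'$. So there are exactly four roots, forming two
orthogonal pairs. Every root satisfies
\begin{equation}\label{beta}
B(l,l')\neq0 .
\end{equation}
Indeed, otherwise $B$ would vanish on three of the roots. Then $u$ would be
linear on them, and since their squares span $S^2L$, we would have
$L\subset Z$.

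Let $z$ be a principal point whose orthogonal projection $z_L$ to $L$ is
nonzero. Projecting the equation $Wz^2=z\cdot u(z)$ to $S^2L$, we see that
$z_L$ is a root and that $u(z)_L=u(z_L)$. In particular
\begin{equation}\label{proj}
B(z,l)=B(z_L,l)\qquad\text{for every root }l.
\end{equation}
It also follows that $S$ lies in the union of the four planes
$$\Pi_l=\bbC l\oplus L^\perp=(l')^\perp ,$$
where $l$ runs through the roots. Let $\mu=|S\cap L^\perp|$, and let $s_l$ be
the number of points of $S$ in $\Pi_l\setminus L^\perp$. Then
$$|S|=\mu+\sum_ls_l .$$

\begin{lemma}\label{normal}
If $s_l\geq2$, then $l'$ is integrable.
\end{lemma}

\begin{proof}
Since $L$ is invariant, $\nabla_{l'\wedge a}l'=\psi(a)l$ modulo $l'$, for a
linear form $\psi$ on $\Pi_l$. Let $z\in S$ be a point of
$\Pi_l\setminus L^\perp$. We differentiate $\ip{z}{l'}=0$ along
$z\wedge\Pi_l$. The conjugate of this space is $l'\wedge(z^\perp\cap\Pi_l)$,
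and $\ip{z}{l}\neq0$, so $\psi$ vanishes on $z^\perp\cap\Pi_l$. Two such
points give $\psi=0$.
\end{proof}

Whenever $l'$ is integrable, Lemma \ref{conic} and (\ref{beta}) show that
$t_{l'}=0$ defines a conic $C_l\subset\Pi_l$, which contains $S\cap\Pi_l$. At
least three of the four conics are defined, because $L$ is rich.

These conics have a common trace on $L^\perp$. To see this, take $m\in L^\perp$
and extend it to a section of $L^\perp$. The conjugate of the invariance
condition for $L$ says that $\ip{\nabla_{m\wedge a}m}{a'}=0$ for every nonzero
$a\in L$. So every $a$ is an eigenvector of the map
$a\mapsto(\nabla_{m\wedge a}m)_L$. Hence there is a quadratic form $F$ on
$L^\perp$ such that
\begin{equation}\label{twist}
(\nabla_{m\wedge a}m)_L=-F(m)\,a,\qquad\text{and so}\qquad
t_{l'}|_{L^\perp}=F .
\end{equation}

We also need the algebraic equations for the principal points of $\Pi_l$.
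Renormalize by an endomorphism of $L$ so that $u(l')=0$. For
$z=z_1l+m\in\Pi_l$ we then have $Wz^2\in l'\cdot f(z)+S^2\Pi_l$, with a
quadratic map $f:\Pi_l\to\Pi_l$. The $l$-component of $f(z)$ is
$B(l,l')z_1^2$. So
$$\phi_l(z)=f(z)-B(l,l')\,z_1z$$
takes values in $L^\perp$. If $z$ is principal, then $f(z)=B(z,l')z$. Using
(\ref{proj}) we get
\begin{equation}\label{phi}
\phi_l(z)=0\ \ \text{for }z\in Z\cap\Pi_l\setminus L^\perp,\qquad
\phi_l(m)=B(m,l')\,m\ \ \text{for }m\in Z\cap L^\perp .
\end{equation}
In particular, if $C_l$ is smooth and $s_l\geq5$, then $\phi_l$ vanishes on
$C_l$.

\begin{lemma}\label{five}
There is at most one root $l$ for which $C_l$ is smooth and $s_l\geq5$.
\end{lemma}

\begin{proof}
Let $l$ be such a root, and write $\nu=l'$, $t=t_\nu$. Note that $F\neq0$,
since $C_l$ is smooth. We proceed in three steps.
\begin{itemize}
\item Let $a$ be a section of $\Pi_l$, and apply the commutator $[D_a,D_\nu]$
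to $\nu^*$ at a point $z\in C_l$. By (\ref{dnu}) the result is $(D_at)(z)$. On
the other hand, the commutator is the sum of some $D_b$, which by (\ref{dnu})
contributes nothing, and a curvature term. By (\ref{rw}) the curvature term is
a multiple of $\ip{f(z)}{y}$, with $y\in z^\perp\cap\Pi_l$. This is zero
because $\phi_l(z)=0$. So $D_at$ vanishes on $C_l$ for all $a\in\Pi_l$.
\item For $a\in L$, define the cubic $D_aF$ on $L^\perp$ by means of the
induced connection on $L^\perp$. By (\ref{twist}) it is congruent to
$D_at|_{L^\perp}$ modulo $F$. So the first step shows that $F$ divides $D_lF$.
If there is a second root with the same properties, then by linearity $F$
divides $D_aF$ for all $a\in L$, and in particular for $a=\nu$.
\item On $\Pi_l$ we then have $D_\nu t=z_1Q$ modulo $t$, for a quadratic form
$Q$. By Proposition \ref{prol}, $Q$ has five zeros on $C_l$. So $D_\nu t$
vanishes on $C_l$.
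\end{itemize}
Thus $C_l$ is invariant, which contradicts Proposition \ref{lcp}(b).
\end{proof}

It remains to control the rich lines, other than $L^\perp$, which lie in one
of the planes $\Pi_l$. We call them \emph{secondary}. A secondary line in
$\Pi_l$ is a component of $C_l$.

\begin{lemma}\label{sec}
Let $K\subset\Pi_l$ be a secondary line, and let $m=K\cap L^\perp$.
\begin{itemize}
\item[(i)] The point $m$ is a root of $K$. So $K\setminus L^\perp$ contains at
most three points of $S$.
\item[(ii)] We have $\phi_k(m)\neq0$ for every root $k\neq l$ of $L$.
\item[(iii)] Every secondary line through $m$ lies in $\Pi_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Everything proved above for $L$ applies also to $K$. The projection $l_K$ is
nonzero, so it is a root of $K$. The point of $K$ orthogonal to it is $m$,
which proves (i).

For a root $k$ of $L$ we have $k_K=\ip{k}{l}\,l_K$. By (\ref{beta}) and
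(\ref{proj}), applied to $K$,
\begin{equation}\label{bm}
B(k,m)=c\,\ip{k}{l}\qquad\text{for }k\neq l',\qquad c=B(l_K,m)\neq0 .
\end{equation}
With (\ref{phi}) this gives (ii).

A secondary line through $m$ in $\Pi_j$, $j\neq l$, would similarly give
$B(k,m)=\tilde c\,\ip{k}{j}$ for $k\neq j'$. The two roots other than $l'$ and
$j'$ span $L$. So $l$ and $j$ would be proportional, which proves (iii).
\end{proof}

\begin{proposition}\label{rich}
If there is a rich line, then $|S|\leq18$.
\end{proposition}

\begin{proof}
A plane in which $C_l$ is not defined has $s_l\leq1$, and it satisfies all the
estimates below.

If $F=0$, then $L^\perp$ is a component of each $C_l$. So $s_l\leq3$ by Lemma
\ref{sec}(i), and $|S|\leq4+12$.

Let $F\neq0$. Then $\mu\leq2$, and each $C_l$ meets $L^\perp$ in the zeros of
$F$. If $C_l$ is smooth, then $s_l+\mu\leq6$. If it is singular with no rich
component, then $s_l+\mu\leq4$. We have four cases.

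{\bf No secondary line}. By Lemma \ref{five}, three of the planes have
$s_l\leq4$. Hence $|S|\leq6+12$.

{\bf One secondary line}. Its plane contains at most $4+2$ points of $S$. In
each of the other planes $\phi_k$ does not vanish on $C_k$, by Lemma
\ref{sec}(ii), so $s_k\leq4$. Again $|S|\leq6+12$.

{\bf Two secondary lines meeting $L^\perp$ at distinct points $m_1,m_2$}. These
points are the zeros of $F$. Each singular $C_l$ has one component through
each of them, so by Lemma \ref{sec}(iii) there is no third secondary line.

A smooth $C_l$ has $s_l\leq3$. Indeed, otherwise the two components of
$\phi_l$ would have four common zeros on $C_l$, and would be proportional
there. This is impossible, since $\phi_l(m_i)$ is a nonzero multiple of $m_i$
for $i=1,2$.

Put $\epsilon_i=1$ if $m_i\in S$, and $\epsilon_i=0$ otherwise. A component
through $m_i$ contributes at most $2-\epsilon_i$ to $s_l$ if it is not rich,
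and at most $3$ if it is. So we may allow $3$ points for each smooth conic and
$4-\mu$ for each singular one, and then add $2+\mu$ for the two secondary
lines and $\mu$ for $L^\perp$. At least one conic is singular. For
$\mu=0,1,2$ the total is therefore at most $18$, $16$, $17$ respectively.

{\bf Two secondary lines $K_1,K_2$ through one point $m\in L^\perp$}. Let
$r_i\in K_i$ be a unit vector orthogonal to $m$. If $\ip{r_1}{r_2}\neq0$, then
(\ref{proj}) for $K_1$ and $K_2$ gives
$$B(r_2,m)=\ip{r_2}{r_1}B(r_1,m),\qquad B(r_1,m)=\ip{r_1}{r_2}B(r_2,m).$$
By (\ref{beta}) we get $|\ip{r_1}{r_2}|=1$, so that $K_1=K_2$. Hence
$r_1\perp r_2$.

We now start again with $K_1$ in place of $L$. The lines $L\subset m^\perp$ and
$K_2\subset r_1^\perp$ are secondary for $K_1$, and they lie in different
planes. By Lemma \ref{sec}(iii) they meet $K_1^\perp$ at distinct points. So
we are in a case which has already been treated.
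\end{proof}

\subsection{No three structures on a line}

\begin{proposition}\label{poor}
If there is no rich line, then $|S|\leq18$.
\end{proposition}

Suppose that this is false. Passing to a subset, we assume for the rest of
this section that $|S|=19$ and that no three points of $S$ are collinear.
Neighbours are now counted only within $S$. Since neighbours are orthogonal,
two points have at most two common neighbours, and three points have at most
one. By Lemma \ref{conic} and Proposition \ref{lcp}, each point has at most six
neighbours.

For $X\subset S$ let $\rk X$ be the dimension of the span $\hat X$ of the
vectors $\hat z$, $z\in X$. Let $X^\circ$ be the set of points of $S$ which
have no neighbour in $X$. Any three points have rank three, and
\begin{equation}\label{eight}
\rk X+\rk X^\circ\leq8 .
\end{equation}

\begin{lemma}\label{rank3}
Any five points of $S$ have rank at least four.
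\end{lemma}

\begin{proof}
Suppose not, and let $X$ be a maximal set of rank three, with $|X|\geq5$. It
spans a plane $\Pi=\nu^\perp$, and $u$ agrees on $X$ with a linear map. If $X$
lies on no conic, then its squares span $S^2\Pi$, so that $\Pi\subset Z$. In
either case $|X|\leq6$, by Proposition \ref{lcp}.

Let $S'=S\setminus\{\nu\}$, so that $|S'|\geq18$. For $y\in S'$ the function
$B(\,\cdot\,,y)$ is linear on $X$. It vanishes off the line $y^\perp\cap\Pi$,
hence at three noncollinear points. So $X\subset S'\subset X^\circ$.

Thus $\hat X$ is isotropic, and the points of $S'$ define isotropic vectors in
the nondegenerate 2-dimensional space $\hat X^\perp/\hat X$. At least twelve
of these vectors are nonzero. We divide the corresponding points into classes
according to the direction of the vector. Two of them are neighbours exactly
when their classes differ.

Suppose that there are at least two classes. Then each class has at most six
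points. Two points of one class would have at least six common neighbours, and
if all classes were singletons, a point would have at least eleven neighbours.
So there is only one class, and no two points of $S'$ are neighbours. This
contradicts Proposition \ref{twelve}.
\end{proof}

\begin{lemma}\label{deg}
Each point of $S$ has at most five neighbours.
\end{lemma}

\begin{proof}
Let $x$ have six neighbours $z_1,\dots,z_6$. They lie on a smooth conic in
$x^\perp$. So $\sum c_iz_i^2=0$, with all $c_i\neq0$. Applying $W$ to this
relation we see that the tensor
$$\Omega=\sum c_i\,z_i\otimes u(z_i)$$
is skew. If $\Omega=0$, then $\sum c_i\ip{z_i}{a}\hat z_i=0$ for all $a$. The
six points would then have rank three, contrary to Lemma \ref{rank3}. So
$\Omega\neq0$. Since $x$ is in its kernel, $\Omega$ spans $\Lambda^2K$ for a
line $K$ orthogonal to $x$.

Contracting the second factor of $\Omega$ with a point $y\in S$ we get
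$$\Omega(y)=\sum c_iB(z_i,y)\,z_i\in K .$$
Let $e\leq2$ be the number of the $z_i$ which lie on $K$. A point $y\neq x$
has at most two neighbours among the $z_i$, and we count the three cases
separately.
\begin{itemize}
\item If it has none, then $y$ lies on the line $K^\perp$, which contains $x$.
There is at most one such point.
\item If it has one, then this neighbour lies on $K$. There are at most $5e$
such points.
\item If it has two, then neither lies on $K$, because for $z_i\in K$ and
$y\perp z_i$ the vector $\Omega(y)$ is a multiple of $z_i$. Each pair has at
most one common neighbour besides $x$. There are at most $\binom{6-e}{2}$ such
points.
\end{itemize}
Hence $|S|\leq2+5e+\binom{6-e}{2}\leq18$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poor}]
Given $X\subset S$, we define the \emph{weight} of a point $y\notin X^\circ$ to
be the number of its neighbours in $X$. The remaining points of $X$ have rank
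less than $\rk X$. By Lemma \ref{deg}, each weight is at most five, and the
weights add up to at most $5|X|$.

{\bf Step one}. \emph{Any six points have rank at least five.} Let $X$ have
rank four and $a\geq6$ points. By Lemma \ref{rank3} every weight is at least
$a-4$.

If $a=6$, a point of weight two determines four points of $X$ of rank three.
By Lemma \ref{rank3}, two different quadruples of this kind have disjoint
complements. So there are at most three quadruples, and at most six points of
weight two. Therefore $3|S\setminus X^\circ|-6\leq30$, that is,
$|X^\circ|\geq7$.

If $a=7,8,9$, then $|S\setminus X^\circ|\leq5a/(a-4)$, which gives
$|X^\circ|\geq8,9,10$ respectively.

In each case $X^\circ$ is a larger set, again of rank four by (\ref{eight}).
So we reach a set $X$ of rank four with $a\geq10$. For it, every weight would
exceed five, so $X^\circ=S$. Then $S$ has rank four, so $\hat S=\hat X$ and
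$B$ vanishes on $S$. This contradicts Proposition \ref{twelve}.

{\bf Step two}. \emph{Any four points have rank four.} For four points of rank
three all weights are at least two, so $|X^\circ|\geq9$. Let $X_1$ consist of
nine points of $X^\circ$. By (\ref{eight}) and Step one it has rank five, and
its weights are at least four. So $X_1^\circ$ has at least $19-11=8$ points,
and rank at most three. This contradicts Lemma \ref{rank3}.

{\bf Step three}. \emph{Any five points have rank five.} For five points of
rank four all weights are at least two, by Step two. So $X^\circ$ has at least
$19-12=7$ points, and rank at most four. This contradicts Step one.

Finally, each point of $S$ belongs to $X^\circ$ for at least $\binom{14}{4}$
quadruples $X\subset S$. Since
$$19\binom{14}{4}=19019>15504=4\binom{19}{4},$$
some quadruple has $|X^\circ|\geq5$. By Steps two and three this contradicts
(\ref{eight}).
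\end{proof}

The proof of Theorem \ref{upper} is complete.

\section{Metrics with sixteen structures}\label{ex}

\subsection{Levi-Civita metrics}

Let $X_1(t_1)<X_2(t_2)<\dots<X_6(t_6)$ be smooth real functions, each of one
variable, and consider the metric
\begin{equation}\label{lc}
g=\sum_{j=1}^6|\Delta_j|\,\der t_j^2,\qquad\Delta_j=\prod_{k\neq j}(X_j-X_k).
\end{equation}
This is Levi-Civita's normal form from the theory of geodesically equivalent
metrics, see e.g. \cite{tm}. The sign of $\Delta_j$ is $(-1)^j$. For
$\epsilon\in\{\pm1\}^6$ we define three closed complex 1-forms
$$\theta^a=\sum_{j=1}^6\epsilon_j\,i^j\,X_j^a\,\der t_j,\qquad a=0,1,2,$$
where $i=\sqrt{-1}$. They are linearly independent. Since $a+b\leq4$, the
Lagrange interpolation formula gives
$$g(\theta^a,\theta^b)=\sum_j\frac{X_j^{a+b}}{\Delta_j}=0 .$$
So they span the $(1,0)$ forms of an orthogonal complex structure
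$J_\epsilon$.

Suppose that $J_\epsilon=J_{\epsilon'}$ at some point. Then the sign change
$\epsilon\epsilon'$ preserves the space of vectors $(p(X_1),\dots,p(X_6))$
with $\deg p\leq2$. A nonzero vector of this space has at least four nonzero
components, so the space lies in one eigenspace of the sign change. It
contains $(1,\dots,1)$, so $\epsilon'=\pm\epsilon$.

Complex conjugation permutes the triples $(\theta^a)$. So the family
$\{J_\epsilon\}$ is closed under $J\mapsto-J$, which reverses the orientation.
This proves the following

\begin{proposition}\label{lcprop}
Every metric of the form (\ref{lc}) has thirty-two pointwise distinct
orthogonal complex structures $J_\epsilon$, sixteen for each orientation.
\end{proposition}

For constant $X_j$ the metric is flat, and these structures are not isolated.
To find a good choice of the $X_j$ we turn to the ellipsoid.

\subsection{The ellipsoid}

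Consider the ellipsoid $\sum_{a=0}^6x_a^2/\alpha_a=1$ in $\bbR^7$, with
$0<\alpha_0<\dots<\alpha_6$. In an open orthant it has Jacobi's elliptic
coordinates $\lambda_j\in(\alpha_{j-1},\alpha_j)$. It is classical that the
principal curvatures $\kappa_j$ are proportional to $1/\lambda_j$, hence
distinct, and that the induced metric is
$$\frac14\sum_{j=1}^6
\frac{\lambda_j\prod_{k\neq j}|\lambda_j-\lambda_k|}
{\prod_a|\lambda_j-\alpha_a|}\,\der\lambda_j^2 .$$
After a reparametrization of each coordinate this is (\ref{lc}), with
$X_j=\lambda_j(t_j)$.

\begin{proposition}\label{ell}
At a point of the ellipsoid in an open orthant, the curvature vanishes on
exactly thirty-two totally null 3-planes, both orientations being counted.
Each of them is a reduced zero of $w$.
\end{proposition}

\begin{proof}
Let $h={\rm diag}(\kappa_1,\dots,\kappa_6)$ be the shape operator. By the
Gauss equation, the components of $w$ at a totally null 3-plane $\N$ are the
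$2\times2$ minors of the form $g(h\,\cdot\,,\cdot\,)|_\N$.

If they vanish, the kernel of this form contains a 2-plane $\N_0$. So
$h\N_0\subset\N^\perp=\N$. Let $v\neq0$ be in the kernel of the induced map
$\N_0\to\N/\N_0$. Then $v$, $hv$ and $h^2v$ lie in $\N$, and therefore
$$\sum_j\kappa_j^av_j^2=0,\qquad a=0,\dots,4 .$$
After rescaling $v$, these equations give
\begin{equation}\label{vj}
v_j^2=\prod_{k\neq j}(\kappa_j-\kappa_k)^{-1}.
\end{equation}
All $v_j$ are nonzero, so $\N=\Span_\bbC(v,hv,h^2v)$. Equation (\ref{vj}) has
thirty-two solutions up to an overall sign. By Proposition \ref{lcprop} there
are exactly that many planes.

To see that the zeros are reduced, we repeat the argument for a first order
deformation of $\N$ within the zero scheme, that is, over
$\bbC[\delta]/(\delta^2)$. Since $g(h^3v,h^2v)\neq0$, the restricted form has
an invertible entry. So its kernel $\N_0$ is free of rank two. The map
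$\N_0\to\N/\N_0$ is onto, as it is onto modulo $\delta$. So $v$ deforms with
$\N$, and after rescaling it still satisfies (\ref{vj}). The solutions of
(\ref{vj}) are simple, and hence the deformation is trivial.
\end{proof}

\begin{remark}
The algebra here is that of the thirty-two lines on the intersection of the
quadrics $\sum v_j^2=\sum\kappa_jv_j^2=\sum\kappa_j^2v_j^2=0$, which belongs to
the classical theory of the quadratic line complex \cite{hud}. The sixteen
planes of one orientation form a Kummer configuration in $\bbC\bbP^3$. What
Proposition \ref{lcprop} adds is that on the ellipsoid all these planes are
\emph{integrable}.
\end{remark}

\subsection{The torus}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a point of the ellipsoid as in Proposition \ref{ell}, with coordinates
$t_j=0$, and put
$$X_j(t)=\lambda_j(0)+\lambda_j'(0)\frac{\sin nt}{n}
+\lambda_j''(0)\frac{1-\cos nt}{n^2}.$$
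For a large integer $n$ these functions have disjoint ranges. So (\ref{lc})
is a real analytic metric on $(\bbR/2\pi\mathbb Z)^6$, and the thirty-two
structures $J_\epsilon$ are globally defined.

At the origin this metric has the same 2-jet as the ellipsoid, and hence the
same curvature. Reduced zeros cannot split, so by Proposition \ref{ell} there
are exactly thirty-two principal planes at each nearby point. Every orthogonal
complex structure on the torus therefore agrees with some $J_\epsilon$ near
the origin. By Remark \ref{uc} it agrees with it everywhere.

Having infinitely many principal planes is a closed algebraic condition on the
curvature. It fails at the origin, so by analyticity it fails on a dense open
set. Hence every smooth one-parameter family of local orthogonal complex
structures is constant, and all the $J_\epsilon$ are isolated.
\end{proof}

\end{document}
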